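# Electric-field driven long-range systems: from a shifted hopping exponent to Floquet localization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the power-law random banded matrix (PLRBM) model with hopping exponent $\alpha$ in a time-dependent electric field. We prove that the exact propagator decays with the larger exponent $\alpha+1$ for square-wave and Thue-Morse fields, and with $\alpha+\frac12$ for a sinusoidal field when $\alpha>\frac12$. These bounds are uniform in the system size and use no high-frequency expansion. In the presence of arbitrarily weak Cauchy on-site disorder, we then prove that the square wave localizes the Floquet eigenstates for **every $\alpha>0$, at every nonzero amplitude and every frequency**. This covers the entire delocalized side $0<\alpha<1$ of the static model. The fractal dimensions $D_q$ vanish for all $q>1$, wave packets stay confined at all times, and the entanglement entropy remains subextensive. A sinusoidal field does the same for $\alpha>\frac12$, and at strong fields the result extends to uniform and Gaussian on-site disorder. The drive-induced fractal phase inferred from earlier numerics therefore cannot survive such disorder, however weak. Localization at strictly zero on-site disorder is not proved here.

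## I. Introduction

Couplings that decay as $1/r^\alpha$ are native to trapped ions, Rydberg arrays and dipolar ensembles, and periodic driving is a standard means of controlling them. The basic disordered example is the PLRBM model, which is delocalized for $\alpha<1$ and localized for $\alpha>1$ [1,2]. In clean chains an oscillating field renormalizes the hopping and can cancel it at special amplitudes [3,4]. It can also shorten the effective range of the couplings [5].

Tiwari, Bhakuni and Sharma [6] combined these ingredients in a square-wave driven PLRBM chain. From numerics on finite chains they reported a weakly multifractal or fractal phase for $\alpha<1$, with diffusive or subdiffusive transport. For $\alpha>1$ they found localization with logarithmic spreading. Their leading-order effective hopping is proportional to $\sin(pFT/4)/p^{\alpha+1}$ at distance $p$. They left continuous driving as an open direction.

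The rigorous localization results known to us stop short of this regime. For static chains, Ref. [7] estimates localization lengths of the PLRBM ensemble, and strong disorder is known to localize when $\alpha>1$ [8,9]. Jiang and Shi recently reached all disorder strengths for nonrandom hopping with $\alpha>3/2$ [10]. For driven systems, Ducatez and Huveneers treated short-range hopping at strong disorder and high frequency [11]. In a static field, Aloisio showed that eigenfunctions gain a power of decay over the hopping, provided the hopping is summable [12].

Here we treat driven chains whose hopping need not be summable, or even square summable. The table collects our findings.

| Field | Decay exponent of the propagator | Floquet localization proved for |
|---|---|---|
| Square wave | $\alpha+1$ | $\alpha>0$ |
| Sinusoidal | $\alpha+\frac12$ (for $\alpha>\frac12$) | $\alpha>\frac12$ |
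| Analytic, zeros of order $\le k$ | $\alpha+\frac1{k+1}$ (when this exceeds 1) | $\alpha>\frac k{k+1}$ |
| Thue-Morse | $\alpha+1$ | not applicable |

Several tools are borrowed. These are fractional moments and eigenfunction correlators [8,13], their unitary versions [14], and the link between Cauchy disorder and uniform phases [15]. We also adapt barrier decompositions [16] and Hilbert-Schmidt averaging bounds [17], which Ref. [10] combines in the static setting. The new steps are a non-perturbative bound on the driven propagator and its use to turn the Floquet problem into a unitary network with summable couplings.

Section II defines the model. Section III treats periodic driving, Sec. IV treats Thue-Morse driving, and Sec. V concludes. The two theorems are proved in the appendices.

## II. Model Hamiltonian, driving protocols and observables

We consider free fermions on the sites $x=0,\dots,L-1$, with single-particle Hamiltonian

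$$H(t)=h+V+\mathcal F(t)\hat N,\qquad \mathcal F(t)=Ff(t).\tag{1}$$

Here $\hat N=\mathrm{diag}(x)$, $V=\mathrm{diag}(V_x)$ and $F>0$. With $\langle p\rangle=1+|p|$, the hopping $h$ is the restriction of a Hermitian matrix on $\mathbb Z$ that obeys

$$|h_{xy}|\le J\langle x-y\rangle^{-\alpha},\qquad \alpha>0.\tag{2}$$

Any bounded on-site potential may be included in $h_{xx}$. The disordered chain of Ref. [6] has $V=0$ and $h_{xy}=-u_{xy}/|x-y|^\alpha$ for $x\ne y$, with $u_{xy}$ uniform in $[-1,1]$. The standard PLRBM ensemble [1] also has a random diagonal.

**Driving protocols.** A bounded waveform $f$ has *index* $\mu\in(0,1]$ if the following holds for some constant $M$. For each $u>0$, every time window of length $T$ can be cut into at most $M$ intervals, each of which is either

- *short*: its length is at most $Mu^\mu$; or
- *strong*: in its interior $f$ is $C^1$ and monotone, and $|f|\ge u^{1-\mu}/M$.

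The square wave and the Thue-Morse sequence take only the values $\pm1$, so they have $\mu=1$. For $f=\sin\omega t$, with $\omega=2\pi/T$, short intervals around the zeros give $\mu=1/2$. An analytic periodic field with zeros of order at most $k$ has $\mu=1/(k+1)$. Throughout, we assume

$$a\equiv\alpha+\mu>1.\tag{3}$$

**Disorder.** The $V_x$ are independent, identically distributed and independent of $h$. We consider two settings.

- **(A)** The $V_x$ have the Cauchy density $\gamma/[\pi(v^2+\gamma^2)]$, with any $\gamma>0$. The $h_{xy}$ with $x<y$ are independent, and $\inf_{x<y}\mathbb P(|h_{xy}|\le\delta)>0$ for every $\delta>0$. The hopping of Ref. [6] qualifies.
- **(B)** The density of $V_x$ is at most $\kappa$ times a Cauchy density, and $h$ is any matrix obeying Eq. (2). Uniform and Gaussian distributions of any width qualify.

**Observables.** Let $U(t,t')$ be the propagator and $U_0(t,t')$ its value at $V=0$. For periodic $f$, let $\psi_1,\dots,\psi_L$ be an orthonormal eigenbasis of the Floquet operator $U=U(T,0)$. The eigenfunction correlator is

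$$Q(x,y)=\sum_n|\psi_n(x)||\psi_n(y)|\;\ge\;\sup_m|(U^m)_{xy}|.\tag{4}$$

The generalized inverse participation ratio is $I_q(\psi)=\sum_x|\psi(x)|^{2q}$. Its average over states and disorder scales as $L^{-(q-1)D_q}$. We write $X(t)$ for the root-mean-squared displacement (RMSD) of a particle released at the central site $x_0$. We write $S(t)$ for the half-chain entanglement entropy of an initial occupation-number state, such as the Néel state.

Constants $C$ may change from line to line and never depend on $L$.

## III. Periodically driven PLRBM model

### A. Effective range of the hopping

Our first result is deterministic and needs no on-site disorder.

**Theorem 1.** *Let $f$ have index $\mu$, periodic or not, and let $F\ge F_0>0$. Set $\sigma=\log_2(1+1/a)<1$. For all $t\ge t'$ and $x\ne y$,*

$$|U_0(t,t')_{xy}|\le F^{-\mu}\,e^{C(1+t-t')^\sigma}\,\langle x-y\rangle^{-(\alpha+\mu)}.\tag{5}$$

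*The constant $C$ depends only on $\alpha,\mu,J,M,T$ and $F_0$.*

The mechanism is that a jump of length $p$ is detuned by $p\mathcal F(t)$, so it is efficient only near the zeros of the field. A square wave skips those zeros and gains a full power of $p$. Theorem 1 shows that this gain survives to all orders, even when $\|h\|$ diverges with $L$. Appendix A gives the proof.

### B. Properties of the Floquet operator

**Theorem 2.** *Let $f$ be $T$-periodic with index $\mu$, and let $\nu<\alpha+\mu$. Then for all $L$, $x$ and $y$,*

$$\mathbb E\,Q(x,y)\le C\langle x-y\rangle^{-\nu}.\tag{6}$$

*In setting (A) this holds for every $F>0$, $T>0$ and $\gamma>0$. In setting (B) it holds for $F\ge F_*$, where $F_*$ is independent of $L$.*

The proof occupies Appendices B and C. It does not require tuning to a dynamical localization point. For the rest of this section we assume its hypotheses and take $1<\nu<a$.

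**Corollary 1.** *For each integer $d\ge1$, the expected fraction of Floquet states with $I_2<1/(4d+2)$ is at most $Cd^{1-\nu}$. Consequently $D_q=0$ for all $q>1$.*

*Proof.* For a normalized state put $p_x=|\psi(x)|^2$ and $\Delta(\psi)=\sum_{|x-y|>d}p_xp_y$. The inequality $2p_xp_y\le p_x^2+p_y^2$ gives

$$1-\Delta(\psi)\le(2d+1)I_2(\psi).$$

Thus $I_2<1/(4d+2)$ forces $\Delta>1/2$. On the other hand, $\sum_n\Delta(\psi_n)\le\sum_{|x-y|>d}Q(x,y)$, whose mean is at most $CLd^{1-\nu}$. Markov's inequality gives the first claim.

Next, $I_q\ge I_2$ for $1<q\le2$, and $I_q\ge I_2^{\,q-1}$ for $q\ge2$ by Jensen's inequality. Choosing $d$ large bounds the averaged $I_q$ below, uniformly in $L$. ∎

For the square wave this excludes $D_q>0$ at every exponent for which Ref. [6] reports fractal states, $0.3\le\alpha\le0.85$, as soon as $\gamma>0$.

### C. Transport properties

**Corollary 2.** *With suprema over all numbers of periods $m$,*

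$$\mathbb E\sup_m\sum_{|x-x_0|>d}|(U^m)_{xx_0}|^2\le Cd^{1-\nu},\tag{7}$$

$$\mathbb E\sup_mX(mT)^2\le C\sum_{p=1}^Lp^{2-\nu},\tag{8}$$

$$\mathbb E\sup_mS(mT)\le CL^{2-\nu}\ln L\qquad(\nu<2,\ L\ge3).\tag{9}$$

*Proof.* Since $|(U^m)_{xy}|^2\le|(U^m)_{xy}|\le Q(x,y)$, Eqs. (7) and (8) follow by summing Eq. (6).

For Eq. (9), let $P$ project on the left half and let $\bar P=1-P$. The correlation matrix is the projection $\Gamma=U^mn_0U^{-m}$, with $n_0$ diagonal. The eigenvalues $\lambda_j$ of $P\Gamma P$ satisfy

$$\sum_j\lambda_j(1-\lambda_j)=\|P\Gamma\bar P\|_2^2\le\big(\|\bar PU^mP\|_2+\|PU^m\bar P\|_2\big)^2,$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The right side is at most four times the sum of $Q(x,y)$ over pairs in opposite halves. That sum has mean at most $CL^{2-\nu}$. The binary entropy of $\lambda$ is at most $[4\lambda(1-\lambda)+2/L]\ln L$, and summing over $j$ gives Eq. (9). ∎

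For the square wave, Eq. (7) confines all but a small part of the wave packet for every $\alpha>0$. Equation (8) bounds the RMSD uniformly in time and size when $\alpha>2$, so logarithmic growth there must saturate. Equation (9) excludes relaxation to the infinite-temperature state.

**The exponent is optimal.** Take the square wave, the hopping of Ref. [6] and Cauchy $V$. Write $U_0\equiv U_0(T,0)=U_-U_+$, with $U_\pm=e^{-i(h\pm F\hat N)T/2}$. Each factor commutes with its generator, which gives the exact identity

$$F[\hat N,U_0]=hU_0+U_0h-2U_-hU_+.\tag{10}$$

For large $F$, the entries of $U_\pm-e^{\mp iF\hat NT/2}$ are at most $CF^{-1}\langle x-y\rangle^{-a}$. Off the diagonal this is Theorem 1. On the diagonal it follows by integrating the equation of motion, since $h_{xx}=0$. Inserting this in Eq. (10) and using Eq. (A1), we find for $p=|x-y|\ge1$

$$|(U_0)_{xy}|=\frac{4|h_{xy}|\,|\sin(pFT/4)|}{Fp}+O(F^{-2}p^{-\alpha-1}).\tag{11}$$

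The leading term is $T$ times the modulus of the effective hopping of Ref. [6], now with a remainder that is uniform in $L$ and $p$.

The matrix $U$ is bounded and analytic for $\mathrm{Im}\,V_x<0$, so its Cauchy average is $e^{-\gamma T}U_0$. Hence $\mathbb EQ(x,y)\ge e^{-\gamma T}\mathbb E|(U_0)_{xy}|$. If $|\sin(FT/4)|\ge1/2$, then $|\sin(pFT/4)|\ge1/4$ for at least one of any two consecutive $p$. For large such $F$, Eq. (6) therefore fails for every $\nu>\alpha+1$.

The same estimate gives $\mathbb EX(T)^2\ge cL^{1-2\alpha}$ for $\alpha<1/2$, with $c>0$. In this localized phase the RMSD grows with $L$ after a single period, because it is dominated by the tails. A large RMSD is thus not evidence of delocalization.

## IV. Aperiodic Thue-Morse driving

Theorem 1 does not use periodicity. It applies with $\mu=1$ to the Thue-Morse protocol and to every other sequence of pulses $\pm F$ of duration $T$. At $V=0$, for every $\alpha>0$ and every realization of the hopping, it gives

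$$\sum_{|x-x_0|>d}|U_0(t,0)_{xx_0}|^2\le F^{-2}e^{C(1+t)^\sigma}d^{-1-2\alpha}.\tag{12}$$

Moreover, the propagator of one pulse differs from its diagonal part by at most $C/F$ in operator norm, by Schur's test. Telescoping the product shows that the probability of having left the initial site after $m$ pulses is at most $C(m/F)^2$. A strong field therefore freezes the chain for a number of pulses proportional to $F$, whatever its length and whatever the pulse order. We make no claim of localization at infinite times for aperiodic driving.

## V. Summary and conclusion

Our findings are as follows.

(i) An electric field of index $\mu$ raises the decay exponent from $\alpha$ to $\alpha+\mu$, whenever this exceeds one. The statement concerns the exact propagator and includes the model of Ref. [6] as it stands.

(ii) With arbitrarily weak Cauchy on-site disorder, the Floquet states are localized whenever $\alpha+\mu>1$. For the square wave this is the whole range $\alpha>0$, and the decay exponent $\alpha+1$ cannot be improved in general.

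(iii) Continuous driving also localizes part of the delocalized phase. For a sinusoidal field this part includes $1/2<\alpha<1$.

Two questions remain open. The first is localization at exactly $V=0$. Theorem 1 places that model on the localized side of the resonance criterion of Ref. [2]. This suggests that its apparent fractality is a finite-size crossover, but our proof needs the random diagonal.

The second is the growth of the RMSD before saturation. Heuristic resonance counting gives a weight $\min(tp^{-2a},p^{-a})$ at distance $p$. For the square wave this predicts $X\sim t^{1/2}$ for $\alpha<1/2$, with an $L$-dependent prefactor, and $X\sim t^{(2-\alpha)/(2+2\alpha)}$ for $1/2<\alpha<2$. These exponents are conjectural. They would account for the diffusive-to-subdiffusive trend of Ref. [6] within a localized phase.

## Appendix A: Proof of Theorem 1

Write $\|A\|_{(\nu)}=\max_{x,y}\langle x-y\rangle^\nu|A_{xy}|$. For $b>1$ and $0<\nu\le b$,

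$$\sum_k\langle x-k\rangle^{-b}\langle k-y\rangle^{-\nu}\le C\langle x-y\rangle^{-\nu}.\tag{A1}$$

Indeed, if $|k-y|\ge|x-y|/2$, the second factor supplies the decay. Otherwise $|x-k|\ge\max(|k-y|,|x-y|/2)$, and the summand is at most $C\langle x-y\rangle^{-\nu}\langle k-y\rangle^{-b}$.

### 1. Short times

Fix $b$ with $\max(1,\alpha)<b<a$, and let $\tau\le T$. Assume for the moment that

$$\|U_0(t,t')\|_{(b)}\le2\quad\text{whenever } 0\le t-t'\le\tau.\tag{A2}$$

These propagators then have bounded absolute row and column sums. By Eq. (A1), products of the form $hU_0$, $U_0h$ and $U_0hU_0$ have $\|\cdot\|_{(\alpha)}\le C$. The constants in this step are independent of $\tau$ and $F$.

Remove the diagonal phase generated by $\mathcal F\hat N$ and integrate the equation of motion. For $x\ne y$ this gives

$$|U_0(t,t')_{xy}|\le C(t-t')\langle x-y\rangle^{-\alpha}.\tag{A3}$$

On a strong interval, the operator $O(t)=\hat N+h/\mathcal F(t)$ commutes with $h+\mathcal F(t)\hat N$. Differentiate $U_0(t,t'')O(t'')U_0(t'',t')$ with respect to $t''$ and integrate. With $U_0=U_0(t,t')$, the result is

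$$[\hat N,U_0]=\frac{U_0h}{\mathcal F(t')}-\frac{hU_0}{\mathcal F(t)}+\int_{t'}^t\Big(\frac1{\mathcal F}\Big)'(t'')\,U_0(t,t'')\,h\,U_0(t'',t')\,dt''.$$

One-sided limits are used at the ends. The function $1/\mathcal F$ is monotone and of fixed sign, so its total variation is at most $1/\inf|\mathcal F|$. Therefore

$$|U_0(t,t')_{xy}|\le\frac{C\langle x-y\rangle^{-\alpha}}{|x-y|\inf|\mathcal F|}.\tag{A4}$$

Now take any interval of length at most $\tau$, and fix $p=|x-y|\ge1$. Cut the interval into at most $M$ short or strong pieces, using $u=1/(Fp)$. By Eq. (A3) or Eq. (A4), the propagator of each piece has entries at most $Cu^\mu\langle p\rangle^{-\alpha}$ at distances $\ge p/M$.

In the product of these propagators, every path from $y$ to $x$ contains a step of length at least $p/M$. Bound that step as above, and sum the others using the row and column sums. This yields

$$|U_0(t,t')_{xy}|\le CF^{-\mu}\langle x-y\rangle^{-a}.\tag{A5}$$

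Put $\theta=(b-\alpha)/\mu\in(0,1)$. Interpolating between Eqs. (A3) and (A5) gives

$$\langle x-y\rangle^b|U_0(t,t')_{xy}|\le C\tau^{1-\theta}F_0^{-\mu\theta}.$$

Choose $\tau_0\le T$ so that the right side is at most one at $\tau=\tau_0$. Diagonal entries are at most one by unitarity. For $\tau\le\tau_0$, the bound 2 in Eq. (A2) thus improves itself to 1.

At finite $L$, the supremum of $\|U_0(t,t')\|_{(b)}$ over $0\le t-t'\le\tau$ is continuous in $\tau$ and equals one at $\tau=0$. It therefore cannot exceed one for $\tau\le\tau_0$. So Eq. (A5) holds unconditionally for $t-t'\le\tau_0$.

### 2. Long times

We use a doubling argument familiar from Wiener-type lemmas for matrices [18]. Let

$$\mathcal N(\tau)=1+F^\mu\sup_{0\le t-t'\le\tau}\ \max_{x\ne y}\ \langle x-y\rangle^a|U_0(t,t')_{xy}|.$$

All entries are at most one. The row and column sums are therefore at most

$$1+\sum_{p\ne0}\min\big(1,F_0^{-\mu}\mathcal N\langle p\rangle^{-a}\big)\le C\mathcal N^{1/a}.$$

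Split an interval into two halves. One of the two steps covers at least half the distance, so $\mathcal N(2\tau)\le C\mathcal N(\tau)^{1+1/a}$. Iterating from $\tau_0$ gives $\ln\mathcal N(2^k\tau_0)\le C(1+1/a)^k=C2^{k\sigma}$, which is Eq. (5). ∎

## Appendix B: Unitary network and fractional moments

### 1. The network

We work in the extended space $L^2([0,T];\mathbb C^L)$ [19]. Let $K_0=-i\partial_t+h+\mathcal F(t)\hat N$, with periodic boundary conditions in time. Let $P_B$ project on a set of sites $B$. For real $E$ define

$$G=(K_0-E-i\gamma)^{-1},\qquad\mathcal S=1+2i\gamma G.$$

The operator $\mathcal S$ is a Cayley transform of $K_0$ and hence unitary. In setting (B), $\gamma$ is the width of the dominating Cauchy density. For periodically extended $\phi$,

$$(G\phi)(t)=i\int_{-\infty}^te^{(iE-\gamma)(t-t')}U_0(t,t')\phi(t')\,dt'.$$

Because $\sigma<1$, the damping beats the growth in Theorem 1 for every $\gamma>0$. Uniformly in $E$, the kernel of $G$ on $[0,T]^2$ therefore obeys

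$$|G_{xy}(t,t')|\le C\langle x-y\rangle^{-a},\tag{B1}$$

with an extra factor $F^{-\mu}$ when $x\ne y$.

Call the cut between sites $c$ and $c+1$ *weak* if $|h_{xy}|\le\delta$ for all $x\le c<y$, where $0<\delta<1$. If $P$ projects on the sites $x\le c$, then

$$[P,U_0(t,t')]=-i\int_{t'}^tU_0(t,t'')[P,h]U_0(t'',t')\,dt''.$$

The entries of $[P,h]$ are at most $\delta$, and Theorem 1 bounds the row and column sums of $U_0$. Hence $|G_{xy}|\le C\delta$ across a weak cut. For sets $B,B'$ on opposite sides of a cut, we obtain

$$\|P_B\mathcal SP_{B'}\|_2^2\le C\sum_{p\ge1}p\min(\delta^2,p^{-2a})\le C\delta^{2-2/a}\tag{B2}$$

if the cut is weak. For an arbitrary cut the same norm is at most $C$, because $a>1$.

The disorder enters through the diagonal operator

$$w_x=r\,\frac{V_x+i\gamma}{V_x-i\gamma},\qquad 0<r<1,$$

where $r$ is a regulator. The phase of $w_x$ is uniform in setting (A). In setting (B) its density is at most $\kappa$ times the uniform one. For a set of sites $\Omega$, let $w^\Omega$ be $w$ with the entries in $\Omega$ set to zero, and define

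$$R^\Omega=(1-w^\Omega\mathcal S)^{-1}w^\Omega=w^\Omega(1-\mathcal Sw^\Omega)^{-1}.$$

### 2. Averaging over a block

**Lemma 1.** *Let $0<s<1$, and let $B$ be disjoint from $\Omega$. Let $R_\theta$ be $R^\Omega$ with all $w_x$, $x\in B$, multiplied by $e^{i\theta}$. For a Hilbert-Schmidt operator $W=WP_B$ and a vector $\eta=P_B\eta$,*

$$\int_0^{2\pi}\frac{d\theta}{2\pi}\|WR_\theta\eta\|^s\le c_s\|W\|_2^s\|\eta\|^s,$$

*where $c_s$ depends only on $s$.*

*Proof.* Set $Y(z)=[1-(w^{\Omega\cup B}+zwP_B)\mathcal S]^{-1}$. This operator is analytic for $|z|<1/r$ and has positive real part there. It also satisfies $P_BY(0)=P_B$.

For nonzero $v=P_Bv$, the function $\varphi(z)=\langle v,Y(z)v\rangle$ thus has positive real part, with $\varphi(0)=\|v\|^2$. We have $\cos(\pi s/2)|\varphi|^s\le\mathrm{Re}\,\varphi^s$. The mean-value property of $\varphi^s$, followed by polarization, gives

$$\int\frac{d\theta}{2\pi}|\langle v,Y(e^{i\theta})v'\rangle|^s\le\frac{4\|v\|^s\|v'\|^s}{\cos(\pi s/2)}$$

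for $v,v'$ supported in $B$.

Take $v'=w\eta$, so that $R_\theta\eta=e^{i\theta}Y(e^{i\theta})v'$. Take $v$ to be a centered complex Gaussian vector with covariance $W^*W$. Its average satisfies $\mathbb E|\langle v,\phi\rangle|^s=\Gamma(1+s/2)\|W\phi\|^s$ for each $\phi$, and $\mathbb E\|v\|^s\le\|W\|_2^s$. Averaging the last display over $v$ proves the lemma. ∎

The constant does not depend on the size of $B$. This is what lets us reach arbitrarily weak disorder.

### 3. Decay of fractional moments

**Lemma 2.** *Fix $1/a<s<1$. In setting (B), take $F$ sufficiently large. Let $k\ne l$, and let $\phi=P_l\phi$ be independent of $V$, with $\|\phi\|\le1$. Uniformly in $E$ and $r$,*

$$\mathbb E\|P_k\mathcal SR^{\{k\}}\phi\|^s\le C\langle k-l\rangle^{-sa}.\tag{B3}$$

*The same holds with $\mathcal S$ and $R^{\{k\}}$ replaced by their adjoints.*

*Proof.* Condition on $h$ and partition the sites other than $k$ into blocks. In setting (B) the blocks are single sites. In setting (A) they are chosen below and depend only on $h$. We regard $\{k\}$ as one more block.

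For a block $B'$ disjoint from $\Omega$, the resolvent identity reads

$$R^\Omega-R^{\Omega\cup B'}=R^\Omega P_{B'}(1+\mathcal SR^{\Omega\cup B'}).$$

Since $P_{B'}R^{\Omega\cup B'}=0$, it follows that

$$P_{B'}R^\Omega\phi=P_{B'}R^\Omega\eta,\qquad\eta=P_{B'}(\phi+\mathcal SR^{\Omega\cup B'}\phi).\tag{B4}$$

The vector $\eta$ does not depend on the phases in $B'$. In setting (A), their joint law is invariant under a common rotation, so Lemma 1 applies. In setting (B) it applies at the cost of a factor $\kappa$. We put $\kappa=1$ in setting (A).

For a union of blocks $\Omega$ and a block $B\subset\Omega$, define

$$A(B,\Omega)=\mathbb E_V\|P_B(\phi+\mathcal SR^\Omega\phi)\|^s,\qquad\chi(B,B')=\kappa c_s\|P_B\mathcal SP_{B'}\|_2^s.$$

Expand $R^\Omega\phi$ over the blocks outside $\Omega$ and use $(\sum_j t_j)^s\le\sum_j t_j^s$ for $t_j\ge0$. Equation (B4) and Lemma 1 then give

$$A(B,\Omega)\le\mathbf 1_{l\in B}+\sum_{B'\not\subset\Omega}\chi(B,B')\,A(B',\Omega\cup B').$$

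The iteration terminates, because $\Omega$ grows at each step. Hence

$$A(\{k\},\{k\})\le\sum\ \prod_{j=1}^n\chi(B_{j-1},B_j),\tag{B5}$$

where the sum runs over all sequences of distinct blocks with $B_0=\{k\}$ and $l\in B_n$. The left side is the average over $V$ of the quantity in Eq. (B3).

*Setting (B).* Equation (B1) gives $\chi(\{x\},\{y\})\le CF^{-\mu s}\langle x-y\rangle^{-sa}$. Since $sa>1$, Eq. (A1) bounds the $n$-step terms by $(CF^{-\mu s})^n\langle k-l\rangle^{-sa}$. The series converges for large $F$.

*Setting (A).* Choose $d_0$ so that Eq. (2) forces $|h_{xy}|\le\delta$ for $|x-y|>d_0$. Whether a cut is weak then depends only on the hoppings inside a window of $2d_0$ sites centered on it. This event has probability at least some $\pi_\delta>0$.

Divide $\mathbb Z$ into cells $[m\ell,(m+1)\ell)$, and place $\lfloor\ell/(6d_0)\rfloor-1$ disjoint windows in the middle third of each. Call a cell *bad* if none of its windows has a weak central cut. Different cells are bad independently, with probability at most

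$$\pi_{\rm bad}=(1-\pi_\delta)^{\lfloor\ell/(6d_0)\rfloor-1}.$$

Cut each cell at its first weak central cut, or at its midpoint if it is bad. Let $\mathcal B_m$ consist of the sites of the chain, other than $k$, between the cuts of cells $m$ and $m+1$. Each block has at most $2\ell$ sites. Blocks with $|m-m'|\ge2$ are at least $\ell|m-m'|/3$ apart. Equations (B1) and (B2) give, in either order of the arguments,

$$\chi(\mathcal B_{m-1},\mathcal B_m)\le C\big(\delta^{s(1-1/a)}+\mathbf 1_{\text{cell } m\text{ bad}}\big),$$

$$\chi(\mathcal B_m,\mathcal B_{m'})\le C\ell^{-s(a-1)}|m-m'|^{-sa}\qquad(|m-m'|\ge2).$$

Here $C$ is independent of $\delta$ and $\ell$.

A sequence of distinct blocks steps between any given adjacent pair at most once. Each bad-cell indicator therefore occurs at most once in a product, and the average of these bounds over $h$ factorizes. Each averaged step is at most $\epsilon\langle m-m'\rangle^{-sa}$, with

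$$\epsilon=C\big(\delta^{s(1-1/a)}+\pi_{\rm bad}+\ell^{-s(a-1)}\big).$$

Choosing first $\delta$ small and then $\ell$ large makes $\epsilon$ as small as we wish.

The initial step obeys $\chi(\{k\},\mathcal B_m)\le C_\ell\langle m-\lfloor k/\ell\rfloor\rangle^{-sa}$. The last block has index $\lfloor l/\ell\rfloor$ or $\lfloor l/\ell\rfloor-1$, and we sum over both. By Eq. (A1), the average of Eq. (B5) is at most $C_\ell\sum_{n\ge0}(C\epsilon)^n\langle k-l\rangle^{-sa}$. This converges for small $\epsilon$.

Finally, $(R^\Omega)^*=(1-\bar w^\Omega\mathcal S^*)^{-1}\bar w^\Omega$. The pair $(\mathcal S^*,\bar w)$ has every property used above, which proves the adjoint statement. ∎

## Appendix C: Proof of Theorem 2

### 1. Floquet states as network states

We now set $r=1$. Write $U\psi_n=e^{-iE_nT}\psi_n$ with $E_n\in[0,\omega)$. The functions

$$\Psi_n(t)=T^{-1/2}e^{iE_nt}U(t,0)\psi_n$$

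form an orthonormal eigenbasis for the spectral subspace of $K_0+V$ in $[0,\omega)$. Put $\xi_n=(V+i\gamma)\Psi_n$. At $E=E_n$, the eigenvalue equation gives $\Psi_n=-G\xi_n$. It follows that $\mathcal S\xi_n=(V-i\gamma)\Psi_n$, and so

$$\xi_n=w\mathcal S\xi_n.\tag{C1}$$

Evaluating $\Psi_n=-G\xi_n$ at $t=0$ and using Eq. (B1), we obtain

$$|\psi_n(x)|\le C\sum_k\langle x-k\rangle^{-a}\,|\langle g_{xk}(E_n),\xi_n\rangle|.\tag{C2}$$

Each $g_{xk}(E)$ is a rescaled row of the kernel of $G$. It is supported at site $k$, has norm at most one, and does not depend on $V$.

### 2. Spectral averaging

We use the following standard bound [20]. If $K$ is self-adjoint, $P$ is an orthogonal projection, $g=Pg$, and $I$ is a Borel set, then

$$\int_{\mathbb R}\langle g,\mathbf 1_I(K+vP)g\rangle\,dv\le|I|\,\|g\|^2.$$

In both settings, the density of $V_k$ multiplied by $|v+i\gamma|^2$ is at most $\kappa\gamma/\pi$. Hence, for any Borel function $g(E)=P_kg(E)$ that does not depend on $V_k$,

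$$\mathbb E_{V_k}\sum_n|\langle g(E_n),\xi_n\rangle|^2\le\frac{\kappa\gamma}\pi\int_0^\omega\|g(E)\|^2\,dE.\tag{C3}$$

For simple functions $g$ this is the quoted bound. The general case follows by pointwise approximation and Fatou's lemma.

### 3. Two-site estimate

Let $g(E)$ and $\phi(E)$ be supported at sites $k$ and $l$, have norm at most one, and not depend on $V$. We claim that

$$\mathbb E\sum_n|\langle g(E_n),\xi_n\rangle|\,|\langle\phi(E_n),\xi_n\rangle|\le C\langle k-l\rangle^{-sa/(2-s)}.\tag{C4}$$

For $k=l$ this follows from Eq. (C3) and the Cauchy-Schwarz inequality. Now let $k\ne l$.

The operator $1-w^{\{k\}}\mathcal S$ is the invertible operator $1-w^{\{k\}}$ plus a compact one. It is therefore invertible unless it has a null vector $\xi$. In that case $-G\xi$ is a periodic solution at quasienergy $E$ of the problem with $V_k$ replaced by $-i\gamma$. For given disorder, this happens for at most $L$ values of $E\in[0,\omega)$.

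Away from these values, define

$$\zeta(E)=P_k\mathcal S^*(R^{\{k\}})^*\phi(E).$$

At the exceptional values set $\|\zeta\|=\infty$. The vector $\zeta$ does not depend on $V_k$. Lemma 2 and Fatou's lemma, as $r\uparrow1$, give

$$\mathbb E\int_0^\omega\|\zeta(E)\|^s\,dE\le\mathcal M\equiv C\langle k-l\rangle^{-sa}.$$

Equation (C1) can be written as $(1-w^{\{k\}}\mathcal S)\xi_n=P_k\xi_n$. For non-exceptional $E_n$ this means $\xi_n=P_k\xi_n+R^{\{k\}}\mathcal SP_k\xi_n$. Since $\phi$ vanishes at $k$,

$$\langle\phi(E_n),\xi_n\rangle=\langle\zeta(E_n),\xi_n\rangle.$$

Split the sum in Eq. (C4) at a threshold $\Lambda>0$.

*Terms with $\|\zeta(E_n)\|\le\Lambda$.* Replace $\phi$ by $\zeta$. Apply the Cauchy-Schwarz inequality and Eq. (C3) to the vectors $\|\zeta\|^{1/2}g$ and $\|\zeta\|^{-1/2}\zeta$, restricted to $0<\|\zeta\|\le\Lambda$. These terms contribute at most

$$C\,\mathbb E\int_0^\omega\|\zeta\|\,\mathbf 1_{\|\zeta\|\le\Lambda}\,dE\le C\Lambda^{1-s}\mathcal M.$$

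*Terms with $\|\zeta(E_n)\|>\Lambda$.* Use the Cauchy-Schwarz inequality again. Apply Eq. (C3) at site $k$ to $g\,\mathbf 1_{\|\zeta\|>\Lambda}$, and at site $l$ to $\phi$. These terms contribute at most $C(\Lambda^{-s}\mathcal M)^{1/2}$.

The choice $\Lambda=\mathcal M^{-1/(2-s)}$ makes both contributions $C\mathcal M^{1/(2-s)}$. This proves Eq. (C4).

### 4. Conclusion of the proof

Given $\nu<a$, choose $s\in(1/a,1)$ so close to one that $\nu'=sa/(2-s)\ge\nu$. Equations (C2) and (C4) give

$$\mathbb EQ(x,y)\le C\sum_{k,l}\langle x-k\rangle^{-a}\langle k-l\rangle^{-\nu'}\langle l-y\rangle^{-a}.$$

Two applications of Eq. (A1) bound this by $C\langle x-y\rangle^{-\nu'}$, which proves Eq. (6). ∎
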